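\documentclass{llncs}

\usepackage{amsmath,amssymb}

\spnewtheorem{rrule}{Rule}{\bfseries}{\rmfamily}
\spnewtheorem{fact}{Fact}{\bfseries}{\rmfamily}
\spnewtheorem{numclaim}{Claim}{\itshape}{\rmfamily}

\newcommand{\DS}{\textsc{$k$-Dominating Set}}
\newcommand{\collapse}{\mathrm{coNP}\subseteq\mathrm{NP/poly}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal Kernels for Dominating Set in Biclique-Free and Degenerate Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine the optimal exponent in the kernel size of \DS{} on graphs with no
$K_{i,j}$ subgraph, for all $j\ge i\ge2$, and on $d$-degenerate graphs, for all
$d\ge2$. Our kernels have size $O(j^{i}k^{i^2-i+1})$ on $K_{i,j}$-free graphs,
$O(k^{d^2-1})$ on $d$-degenerate graphs with $d\ge3$, and $O(k^2)$ on
$2$-degenerate graphs. None of these exponents can be lowered unless
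$\collapse$. The best earlier exponents of $k$ were $i^2$ and $(d+1)^2$, against
a lower bound of $(d-1)(d-3)$. If only vertices are counted and the parameter may
grow, we show that the optimal exponent on $K_{i,j}$-free graphs is
$i(i^2-i+1)/(2i-1)$ whenever $j>(i-1)!$.
\end{abstract}

\section{Introduction}

An instance of \DS{} consists of a graph $G$ and a positive integer $k$. The task
is to decide whether $G$ has a \emph{dominating set} of at most $k$ vertices,
that is, a set which meets the closed neighborhood of every vertex. With $k$ as
the parameter the problem is $W[2]$-complete~\cite{DF}, and much work has
therefore gone into restricted classes of graphs.

A \emph{kernel} for the problem on a class of graphs is a polynomial-time
algorithm that turns an instance $(G,k)$ from the class into an equivalent
instance $(G',k')$ from the same class, where $k'$ and the size of $G'$ are
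bounded in terms of $k$. By the \emph{size} of a graph we mean its number of
vertices plus its number of edges. A \emph{compression} is defined in the same
way, except that its output may be an instance of any fixed problem and is
measured in bits.

Kernels of linear size are known on planar graphs~\cite{AFN} and, more generally,
on classes of bounded expansion~\cite{Drange}. Raman and Saurabh~\cite{RS} gave
an $O(k^3)$ kernel on graphs of girth at least five. Philip, Raman and
Sikdar~\cite{PRS09} proved that excluding any fixed $K_{i,j}$ as a subgraph
suffices for a polynomial kernel. For $j\ge i$ their kernel has
$O((j+1)^{2(i+1)}k^{2i^2})$ vertices. The journal version~\cite{PRS12} lowers
this to $O((j+1)^{i+1}k^{i^2})$, which gives size $O(k^{(d+1)^2})$ on
$d$-degenerate graphs. Later work carried bounds of this form over to
semi-ladder-free classes~\cite{Guillemot,CGSSU}, but we know of no improvement of
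the general exponents $i^2$ and $(d+1)^2$.

In the other direction, Cygan, Grandoni and Hermelin~\cite{CGH} ruled out kernels
of size $O(k^{(d-1)(d-3)-\eps})$ on $d$-degenerate graphs, $d\ge4$, unless
$\collapse$. This leaves a gap of $6d-2$ in the exponent. We close this gap, and
the corresponding one for $K_{i,j}$-free graphs. As Table~\ref{tab} shows, both
the upper and the lower bounds have to move.

\begin{table}
\centering
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|c|c|c|}\hline\hline
\emph{Graph Class} & \emph{Measure} & \emph{Earlier Upper} & \emph{Earlier Lower}
 & \emph{Optimum}\\\hline
$K_{i,j}$-free & size & $i^2$~\cite{PRS12} & $(i-2)(i-4)$~\cite{CGH}
 & $i^2-i+1\,^\dagger$\\
$d$-degenerate, $d\ge3$ & size & $(d+1)^2$~\cite{PRS12} & $(d-1)(d-3)$~\cite{CGH}
 & $d^2-1\,^\dagger$\\
$2$-degenerate & size & $9$~\cite{PRS12} & $2$ (from~\cite{DvM}) & $2\,^\dagger$\\
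$K_{i,j}$-free, $j>(i-1)!$ & vertices & $i^2$~\cite{PRS12} &
 & $\frac{i(i^2-i+1)}{2i-1}\,^\dagger$\\\hline\hline
\end{tabular}
\medskip
\caption{\label{tab}Exponents of $k$ in kernels for \DS, for $j\ge i\ge2$. A
$\dagger$ indicates a new result. The upper bounds of~\cite{PRS12} are stated
there for vertices. All lower bounds assume
$\mathrm{coNP}\not\subseteq\mathrm{NP/poly}$.}
\end{table}

\paragraph{Our Results.}
For $j\ge i\ge2$ we reduce a $K_{i,j}$-free graph to a subgraph of size at most
$3^ii^2j^ik^{i^2-i+1}$, without changing $k$. For $d\ge3$ we reduce a
$d$-degenerate graph to an induced subgraph of size $O(k^{d^2-1})$. On inputs
with $n$ vertices the two algorithms take $O(in^3)$ and $O(d^2n^2)$ time, which
are running times of the kind asked for in~\cite{PRS09}. The case $d=2$ is an
exception to the formula $d^2-1$: here we obtain size $O(k^2)$. We prove that all
these exponents, including the exponent of $j$, are optimal unless $\collapse$.
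The lower bounds hold even for compressions.

The bounds in~\cite{PRS09,PRS12} count vertices and allow $k'$ to be polynomial
in $k$. On degenerate graphs the size is proportional to the number of vertices,
but on $K_{i,j}$-free graphs it need not be. We show that for $i\ge3$ the
exponent $i^2-i+1$ is also optimal for the number of vertices, provided that
$k'=O(k)$. Without this proviso it can be nearly halved. For $j>(i-1)!$, which
includes all $j\ge i$ when $i\le3$, the optimal exponent is then
$i(i^2-i+1)/(2i-1)$. For the remaining $j$ we determine it only up to a factor
that tends to $1$ as $i$ grows.

\paragraph{Organization of the rest of the paper.}
Sections~\ref{sec:kij} and~\ref{sec:deg} contain the kernels for $K_{i,j}$-free
and for $d$-degenerate graphs. Section~\ref{sec:lower} proves the matching lower
bounds. Section~\ref{sec:vertices} deals with the number of vertices, and
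Section~\ref{sec:concl} lists what remains open.

\paragraph{Notation.}
Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. We write $N(v)$ and $N[v]$
for open and closed neighborhoods, and $N[S]=\bigcup_{v\in S}N[v]$. A set $S$
\emph{dominates} $A$ if $A\subseteq N[S]$. A graph is \emph{$K_{i,j}$-free} if no
$i$ vertices have $j$ common neighbors. It is \emph{$d$-degenerate} if it can be
emptied by repeatedly deleting a vertex of degree at most $d$. Such a graph is
$K_{d+1,d+1}$-free, and each of its $n$-vertex subgraphs has at most $dn$ edges.
To ``answer NO'' is to output a fixed no-instance. The notation $\tilde O$ hides
factors polylogarithmic in $k$.

\section{A Smaller Kernel for $K_{i,j}$-free Graphs}\label{sec:kij}

Let $j\ge i\ge2$ and let $G$ be $K_{i,j}$-free, with $n$ vertices and $m$ edges.
We first find a small set of \emph{black} vertices such that it is enough to
dominate these. We then discard redundant vertices among the others, which are
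\emph{white}. This plan is that of~\cite{PRS09}. Rule~\ref{r:core} below is a
variant of Rules~2 and~3 of that paper, and its output is a \emph{domination
core} in the sense of~\cite{Drange,EKMPS}.

The saving comes from the count of white vertices. In a yes-instance these too
have neighbors in the solution, and such a neighbor can serve as one of the $i$
vertices on the small side of a biclique. For $i=j=2$ this is essentially the
count behind the cubic kernel of~\cite{RS}.

\subsection{The reduction rules}

Let $B$ be the set of black vertices; initially $B=V(G)$. For $U\subseteq V(G)$
let $C(U)=B\cap\bigcap_{u\in U}N[u]$, with $C(\emptyset)=B$. Define
\[
b_i=i+j-1,\qquad b_s=kb_{s+1}+1\quad(0\le s<i),\qquad b=3jk^i .
\]
Then $b_0\le(2i+j-1)k^i\le b$. Since $G$ is $K_{i,j}$-free, $|C(U)|\le b_i$
whenever $|U|=i$.

\begin{rrule}\label{r:core}
Repeat the following while $|B|>b_0$. Start with $U=\emptyset$. As long as some
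$v\notin U$ satisfies $|C(U\cup\{v\})|>b_{|U|+1}$, add such a $v$ to $U$. If the
final $U$ is empty, answer NO. Otherwise pick any $z\in C(U)$, color $z$ white,
and record $U_z=U$.
\end{rrule}

Each round ends with $|U|\le i-1$ and $|C(U)|>b_{|U|}$.

\begin{numclaim}\label{c:hit}
Let $U$ be the final set of a round, and let $z\in C(U)$. Every set of at most
$k$ vertices that dominates $B\setminus\{z\}$ meets $U$, and hence dominates $z$.
\end{numclaim}
\begin{proof}
Let $s=|U|$. The set $C(U)\setminus\{z\}$ has at least $b_s>kb_{s+1}$ vertices.
A vertex $v\notin U$ dominates at most $|C(U\cup\{v\})|\le b_{s+1}$ of them.\qed
\end{proof}

In particular, the answer NO is correct when $U=\emptyset$. From now on $B$
denotes the final black set. Applying Claim~\ref{c:hit} to the rounds in reverse
order gives the following.

\begin{lemma}\label{l:core}
We have $|B|\le b$. Every set of at most $k$ vertices that dominates $B$ meets
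$U_z$ for every white vertex $z$, and dominates $G$.
\end{lemma}

\begin{rrule}\label{r:rep}
Group the white vertices $w$ by the set $N(w)\cap B$, and let $W$ contain one
vertex of each group. Let $H$ be the subgraph of $G$ on $B\cup W$ that keeps the
edges with an endpoint in $B$, and the edges $wu$ with $w\in W$ and
$u\in(U_w\cap W)\setminus\{w\}$.
\end{rrule}

\begin{rrule}\label{r:size}
If the size of $H$ exceeds $3i^2jkb^{i-1}$, answer NO. Otherwise output $(H,k)$.
\end{rrule}

\subsection{Correctness and kernel size}

\begin{lemma}\label{l:equiv}
The following are equivalent: (a)~$(G,k)$ is a yes-instance; (b)~at most $k$
vertices of $H$ suffice to dominate $B$ in $H$; (c)~$(H,k)$ is a yes-instance.
\end{lemma}
\begin{proof}
Take a dominating set of $G$ and replace each white vertex by the member of $W$
in its group. The result dominates $B$ in $H$, so (a) implies (b). A set as
in~(b) meets $U_w$ for every $w\in W$, by Lemma~\ref{l:core}. In $H$, every
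vertex of $U_w\cap V(H)$ is equal or adjacent to $w$. So (b) implies (c).
Finally, a dominating set of $H$ dominates $B$ in $G$, so (c) implies (a) by
Lemma~\ref{l:core}.\qed
\end{proof}

Write $\deg_B(y)=|N(y)\cap B|$.

\begin{lemma}\label{l:count}
Let $D$ be a dominating set of $G$ with $|D|\le k$, and let $L$ be the set of
vertices $y\notin D$ with $\deg_B(y)\ge i$. Then
\begin{equation}\label{eq:count}
\sum_{y\in L}\binom{\deg_B(y)-1}{i-1}\le(j-1)kb^{i-1},
\end{equation}
and the size of $H$ is at most $3i^2jkb^{i-1}$.
\end{lemma}
\begin{proof}
For each $y\in L$ fix a neighbor $x\in D$, and assign to $y$ all pairs $(x,A)$ in
which $A$ is an $(i-1)$-subset of $(N(y)\cap B)\setminus\{x\}$. There are at most
$kb^{i-1}$ possible pairs. Each is assigned to at most $j-1$ vertices, as these
are common neighbors of the $i$ vertices in $A\cup\{x\}$. This
proves~\eqref{eq:count}.

We now bound $\sigma=\sum_{y\in B\cup W}(1+\deg_B(y))$. The vertices of $W$ have
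distinct black neighborhoods. Hence at most $b+\sum_{s=0}^{i-1}b^s\le3b^{i-1}$
vertices of $B\cup W$ have $\deg_B(y)<i$, and they contribute at most
$3ib^{i-1}$. The vertices of $D$ contribute at most $k(b+1)\le2kb^{i-1}$. For
$t\ge i$ we have
\[
\binom{t-1}{i-1}\ge t-i+1\ge\frac{t+1}{i+1},
\]
so by~\eqref{eq:count} the vertices of $L$ contribute at most
$(i+1)(j-1)kb^{i-1}$. Altogether
$\sigma\le(ij+2i+j+1)kb^{i-1}\le3ijkb^{i-1}$. The size of $H$ is at most
$\sigma+(i-1)|W|\le i\sigma$.\qed
\end{proof}

So Rule~\ref{r:size} is correct. Rule~\ref{r:core} has at most $n$ rounds. A
round needs at most $i$ passes over the graph, because one pass computes
$|C(U\cup\{v\})|$ for all $v$. The other two rules take $O(n(n+m))$ time. We have
proved the following.

\begin{theorem}\label{t:kij}
For all $j\ge i\ge2$, \DS{} on $K_{i,j}$-free graphs has a kernel of size at most
$3^ii^2j^ik^{i^2-i+1}$, computable in $O(in(n+m))$ time. Unless it answers NO,
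the algorithm returns a subgraph of the input and the same parameter $k$.
\end{theorem}

\section{Smaller Kernels for $d$-degenerate Graphs}\label{sec:deg}

Setting $i=j=d+1$ in Theorem~\ref{t:kij} gives the exponent $d^2+d+1$. We improve
on this by identifying vertices that belong to every solution.

\subsection{Degeneracy at least three}

Let $G$ be $d$-degenerate, $d\ge3$. Compute $B$ and $W$ as in
Section~\ref{sec:kij} with $i=j=d+1$, so that $b=3(d+1)k^{d+1}$. Put
$\tau=(d+1)b+2kb^{d-2}$. All neighborhoods below are taken in $G$.

\begin{rrule}\label{r:deg}
Let $R$ be the set of vertices of $B$ with more than $\tau$ neighbors in $W$.
Group the vertices $w\in W$ by the set $N(w)\cap(B\setminus R)$, and let $W'$
contain one vertex of each group. If $|B\cup W'|>5b^{d-1}$, answer NO. Otherwise
output $(G[B\cup W'],k)$.
\end{rrule}

\begin{lemma}\label{l:forced}
If $D$ is a dominating set of $G$ with $|D|\le k$, then $R\subseteq D$ and
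$|B\cup W'|\le5b^{d-1}$.
\end{lemma}
\begin{proof}
Suppose that $t$ vertices outside $B\cup D$ have more than $d$ neighbors in
$B\cup D$. Counting edges gives $(d+1)t\le d(b+k+t)$, so $t\le d(b+k)$. Call
$w\in W$ \emph{ordinary} if $w\notin D$ and $w$ has at most $d$ neighbors in
$B\cup D$. All but at most $k+d(b+k)\le(d+1)b$ vertices of $W$ are ordinary.

Let $z\in B\setminus D$ and let $w$ be an ordinary neighbor of $z$. Then $w$ has
a neighbor $x\in D$, and $x\ne z$. So $A=(N(w)\cap B)\setminus\{x,z\}$ has at
most $d-2$ elements. The pair $(x,A)$ determines
$N(w)\cap B=(A\cup\{x,z\})\cap B$, and hence determines $w$. Thus $z$ has at most
$2kb^{d-2}$ ordinary neighbors, and $z\notin R$. This proves $R\subseteq D$.

At most $2b^{d-1}$ vertices of $W'$ have fewer than $d$ neighbors in
$B\setminus R$. If an ordinary vertex has $d$ neighbors in $B\setminus R$, then
these are all its neighbors in $B\cup D$, so one of them lies in $D$. Each vertex
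of $D\cap(B\setminus R)$ has at most $\tau$ neighbors in $W$, so there are at
most $k\tau$ such ordinary vertices. We have
$k\tau=(d+1)kb+2k^2b^{d-2}\le b^2+b^{d-1}$. As $d\ge3$, it follows that
\[
|B\cup W'|\le b+(d+1)b+2b^{d-1}+k\tau\le 2b^2+3b^{d-1}\le5b^{d-1}.
\]
This is the stated bound.\qed
\end{proof}

To see that Rule~\ref{r:deg} is correct, let $D$ be as in the lemma. Replace each
white vertex of $D$ by the vertex of $W'$ with the same neighbors in
$B\setminus R$. The new set contains $R$ and dominates $B\setminus R$. By
Lemma~\ref{l:core} it dominates $G$, and so it dominates the induced subgraph
$G[B\cup W']$. Conversely, a solution for that subgraph dominates $B$, and hence
$G$. The running time is governed by Rule~\ref{r:core}, and $m\le dn$.

\begin{theorem}\label{t:deg}
For fixed $d\ge3$, \DS{} on $d$-degenerate graphs has a kernel of size
$O(k^{d^2-1})$, computable in $O(d^2n^2)$ time. Unless it answers NO, the
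algorithm returns an induced subgraph of the input and the same parameter $k$.
\end{theorem}

\subsection{Degeneracy two}

We use the rounding argument of Bansal and Umboh~\cite{BU} (see
also~\cite{Dvorak}), and include its proof in the form we need.

\begin{lemma}\label{l:lp}
Given a $2$-degenerate graph $F$, a set $A\subseteq V(F)$ and $k$, one can in
polynomial time either find at most $5k$ vertices that dominate $A$, or conclude
that no set of at most $k$ vertices does.
\end{lemma}
\begin{proof}
Orient $F$ with out-degrees at most $2$. By linear programming, find nonnegative
vertex weights $x$ of least total such that $x(N[a])\ge1$ for all $a\in A$. We
are done if the total exceeds $k$. Otherwise let $S=\{v:x(v)\ge1/5\}$ and
$A'=A\setminus N[S]$. A vertex of $A'$ and its out-neighbors weigh less than
$3/5$ together. So its in-neighbors, which lie outside $S$, weigh more than
$2/5$. Summing over $A'$ gives $\frac25|A'|\le2x(V(F)\setminus S)$. Also
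$|S|\le5x(S)$. Thus $S\cup A'$ dominates $A$ and has at most $5k$ vertices.\qed
\end{proof}

Let $G$ be $2$-degenerate. The algorithm has four steps, and it defines the sets
$R$, $B$ and $W$ afresh.
\begin{enumerate}
\item By Lemma~\ref{l:lp}, find a dominating set $D_0$ with $|D_0|\le5k$, or
answer NO.
\item For each $h\in D_0$ apply Lemma~\ref{l:lp} to $G-h$ and $A=N(h)$. If it
returns a set, call that set $P_h$. Otherwise put $h$ into $R$. Every solution of
$(G,k)$ contains $R$. Let $P$ be the union of $D_0$ and all $P_h$, so that
$|P|\le30k^2$.
\item Let $B=V(G)\setminus N[R]$ and $Q=B\setminus P$. Each $v\in Q$ has a
neighbor $h\in D_0\setminus R$ and a second neighbor $p\in P_h$. Fix such a pair
$(h,p)$ as the \emph{type} of $v$. There are at most $25k^2$ types. Let $W$ be
the set of vertices outside $P\cup Q$ with at least two neighbors in $B$, and let
$G_1=G[P\cup Q\cup W]$. Call $v\in Q$ \emph{plain} if it has degree $2$ in
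$G_1$.
\item Obtain $H$ from $G_1$ as follows. For each type with more than two plain
vertices, delete all but two of them. Attach a new leaf to each vertex of $R$.
Output $(H,k)$.
\end{enumerate}

\begin{lemma}
The graph $H$ is $2$-degenerate and has $O(k^2)$ vertices. The instances $(G,k)$
and $(H,k)$ are equivalent.
\end{lemma}
\begin{proof}
Taking subgraphs and attaching leaves preserve $2$-degeneracy. There are $2|Q|$
edges that join a vertex of $Q$ to a vertex of its type. Let $m_1$ count the
other edges inside $P\cup Q$, and let $m_2$ count the edges between $W$ and
$P\cup Q$. A vertex of $W$ has two neighbors in $B$ and one in $R$, so
$|W|\le m_2/3$. From
\[
2|Q|+m_1+m_2\le2(|P|+|Q|+|W|)
\]
we get $m_1+m_2/3\le2|P|$. Hence $|W|\le2|P|$, and at most $2m_1+m_2\le6|P|$
vertices of $Q$ are not plain. So $|V(H)|\le9|P|+50k^2+5k=O(k^2)$.

Let $D\supseteq R$ be a solution of $(G,k)$. A vertex outside $G_1$ is not in $B$
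and has at most one neighbor in $B$. If it is in $D$, replace it by that
neighbor, or drop it if there is none. If $D$ now has two or more plain vertices
of a type $(h,p)$, replace them by $h$ and $p$. If it has exactly one, we may
assume that this one survives Step~4, because plain vertices of one type are
twins in $G_1$. The resulting set lies in $H$, contains $R$ and dominates $B$.
So it dominates $H$.

Conversely, let $D$ be a solution of $(H,k)$. We may assume that it contains $R$
and no new leaf and, as above, that it has at most one plain vertex of each type.
If a type $(h,p)$ lost vertices in Step~4, then one of its two remaining plain
vertices is outside $D$, so $h$ or $p$ is in $D$. Thus $D$ dominates all of $B$.
It also dominates $N[R]$, and hence $G$.\qed
\end{proof}

\begin{theorem}\label{t:two}
\DS{} on $2$-degenerate graphs has a kernel of size $O(k^2)$.
\end{theorem}

\section{Matching Lower Bounds}\label{sec:lower}

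We use the following form of the complementary witness lemma of Dell and van
Melkebeek. It is obtained from that lemma by taking $T$ to be a large power of
$s$.

\begin{fact}[\cite{DvM}]\label{f:or}
Let $\Pi$ be NP-hard and let $\eps>0$. Suppose that a polynomial-time algorithm
maps any $T$ instances of $\Pi$, each of length at most $s$, to a string of
length at most $T^{1-\eps}s^{O(1)}$, and that this string lies in a fixed
language exactly when one of the instances is a yes-instance. Then $\collapse$.
\end{fact}

We take $\Pi$ to be \textsc{$3$-Dimensional Matching}~\cite{Karp}. An instance is
a set $X\subseteq[n]^3$. The question is whether $X$ contains a \emph{perfect
matching}, that is, $n$ triples no two of which agree in a coordinate. By adding
triples $(x,x,x)$ on new elements, we may assume that all instances have the same
$n$.

Our construction builds on that of Cygan, Grandoni and Hermelin~\cite{CGH}. From
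there we take the idea of selecting one point in each of several grids by
dominating all the other coordinate hyperplanes, and of indexing the instances by
tuples of points (compare also~\cite{DM}). Three changes make the bound tight.
First, the matching constraints are moved into a separate checker, so that the
vertices which carry the input spend no edges on them. Second, each grid gets an
extra coordinate, handled by low-degree vertices that resemble the fill-in
vertices of~\cite{CGH}. Third, in the $K_{i,j}$-free case the tuples are
restricted by a checksum.

\subsection{The construction}

Fix integers $r,g,t\ge2$, an index set $\mathcal I\subseteq(\mathbb Z_t^g)^r$, a
map $\chi:\mathcal I\to\mathbb Z_t$, and an instance $X_I\subseteq[n]^3$ for each
$I\in\mathcal I$. Below, the indices range over
\[
\lambda\in[r],\qquad\ell\in[n]^3,\qquad\delta\in[g],\qquad a\in\mathbb Z_t,
\qquad c\in\mathbb Z_t^g .
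\]
We build a bipartite graph $G$. Its \emph{right} side consists of the points,
guards, clauses and anchors defined below. All other vertices are on the
\emph{left}.

\begin{enumerate}
\item \emph{Points.} There is a point $p(\lambda,\ell,c)$ for all
$\lambda,\ell,c$.

\item \emph{Data vertices.} For each $I=(c^1,\dots,c^r)\in\mathcal I$ and each
$\ell\in X_I$ there is a data vertex $w(I,\ell)$, adjacent to the $r$ points
$p(\lambda,\ell,c^\lambda)$.

\item \emph{Switches.} Each tuple $(\lambda,\ell,\delta,a)$ is a switch. It has a
\emph{guard}, and a \emph{token} $y_{\lambda,\ell,\delta,a}$ adjacent to the
guard. If $\delta<g$, the switch also has a \emph{hub}, adjacent to the guard and
to all points $p(\lambda,\ell,c)$ with $c_\delta=a$. If $\delta=g$, it has
instead one \emph{filler} $f(\lambda,\ell,c)$ for each $c$ with $c_g=a$, adjacent
to the guard and to $p(\lambda,\ell,c)$.

\item \emph{Checkers.} There are $n+1$ checkers. Each has its own Boolean
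variables $u_{\lambda,\delta,a}$ and $v_\ell$. A variable is represented by its
two \emph{literals} and a guard adjacent to both. Each checker has the following
\emph{clauses}, where a clause is a vertex adjacent to the literals and tokens
that occur in it:
\begin{itemize}
\item[(C1)] $\bigvee_a u_{\lambda,\delta,a}$, for all $\lambda,\delta$;
\item[(C2)] $\bigvee_{\ell:\,\ell_1=x}v_\ell$, for all $x\in[n]$;
\item[(C3)] $\bar v_\ell\vee\bar v_{\ell'}$, for each unordered pair of distinct
triples that agree in a coordinate;
\item[(C4)] $\bar u_{\lambda,\delta,a}\vee\bar v_\ell\vee
y_{\lambda,\ell,\delta,a}$, for all $\lambda,\ell,\delta,a$.
\end{itemize}

\item \emph{Anchors.} Divide the left vertices created so far into classes. Data
vertices $w(I,\ell)$ are classified by $(\ell,\chi(I))$, and fillers
$f(\lambda,\ell,c)$ by $(\lambda,\ell,c_1)$. Every other left vertex forms a
class by itself. For each class add an anchor, adjacent to the whole class and to
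a new \emph{leaf}.
\end{enumerate}

The closed neighborhoods of the guards and of the leaves are pairwise disjoint.
We call them \emph{blocks}. Let $k_0$ be the number of blocks and put $k=k_0+n$.
Then
\begin{equation}\label{eq:k}
k=O(rgtn^4),
\end{equation}
and $G$ can be built in time polynomial in $|\mathcal I|$, $t^g$, $r$ and $n$.

\begin{lemma}\label{l:or}
$G$ has a dominating set of size at most $k$ if and only if some $X_I$ contains a
perfect matching.
\end{lemma}
\begin{proof}
Let $M\subseteq X_I$ be a perfect matching, where $I=(c^1,\dots,c^r)$. Choose all
anchors and the $n$ data vertices $w(I,\ell)$, $\ell\in M$. In every checker make
$u_{\lambda,\delta,a}$ true exactly when $a=c^\lambda_\delta$, make $v_\ell$ true
exactly when $\ell\in M$, and choose the true literals. In the switch
$(\lambda,\ell,\delta,a)$ choose the token if $\ell\in M$ and
$a=c^\lambda_\delta$. Otherwise choose the hub if $\delta<g$, and the filler
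$f(\lambda,\ell,(c^\lambda_1,\dots,c^\lambda_{g-1},a))$ if $\delta=g$.

These $k$ vertices dominate all left vertices, anchors, guards and clauses.
Consider a point $p(\lambda,\ell,c)$. If $c$ and $c^\lambda$ differ in one of the
first $g-1$ coordinates, a chosen hub dominates it. If not, its filler is chosen,
unless $\ell\in M$ and $c=c^\lambda$. In that last case $w(I,\ell)$ dominates it.

Conversely, let $D$ be a dominating set with $|D|\le k_0+n$. It meets every
block. So in one of the $n+1$ checkers, $D$ has exactly one vertex in the block
of each variable and contains no clause. We work in this checker. By (C1) we can
choose $c^1,\dots,c^r$ such that $u_{\lambda,\delta,c^\lambda_\delta}\in D$ for
all $\lambda,\delta$. By (C2) we can choose a set $M$ of $n$ triples, one with
each first coordinate, such that $v_\ell\in D$ for $\ell\in M$. The negations of
these literals are not in $D$. So $M$ is a perfect matching by (C3), and by (C4)
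the set $D$ contains all tokens
\[
y_{\lambda,\ell,\delta,c^\lambda_\delta}\qquad
(\lambda\in[r],\ \ell\in M,\ \delta\in[g]).
\]

Mark these tokens, and mark one vertex of $D$ in each remaining block. At most
$n$ vertices of $D$ are unmarked. Call the $rn$ points
$p(\lambda,\ell,c^\lambda)$ with $\ell\in M$ \emph{critical}. A hub or filler
adjacent to a critical point shares its block with one of the tokens above, so it
is not marked. Points and data vertices lie in no block. Hence no marked vertex
dominates a critical point.

A data vertex dominates at most $r$ critical points, and any other vertex
dominates at most one. Since $r\ge2$, the unmarked vertices must be $n$ data
vertices that dominate $r$ critical points each. They are therefore the vertices
$w(I,\ell)$, $\ell\in M$, for $I=(c^1,\dots,c^r)$. So $I\in\mathcal I$ and
$M\subseteq X_I$.\qed
\end{proof}

\begin{numclaim}\label{c:pairs}
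Two distinct left vertices have at most one common neighbor, unless they are two
hubs, two fillers or two data vertices.
\end{numclaim}
\begin{proof}
Leaves have degree one. Any other pair covered by the claim has different
anchors. A data vertex shares at most one point with a hub or a filler, and no
neighbor with a token or a literal. A hub and a filler have different guards and
share at most one point. A hub or a filler shares at most its guard with a token,
and no neighbor with a literal. Complementary literals share only their guard.
Any other two vertices among the literals and tokens have different guards and
occur together in at most one clause.\qed
\end{proof}

\subsection{Choosing the parameters}

\begin{lemma}\label{l:lowdeg}
Let $d\ge3$, $r=d-1$ and $g=d+1$. Let $\mathcal I=(\mathbb Z_t^g)^r$ and let
$\chi$ be constant. Then $|\mathcal I|=t^{d^2-1}$ and $G$ is $d$-degenerate.
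\end{lemma}
\begin{proof}
Delete the vertices in the following order, where the number in parentheses
bounds the degree at the time of deletion: data vertices ($r+1=d$), fillers
($3$), points ($g-1=d$), clauses (C3) and (C4) ($3$), all remaining left vertices
($3$), all remaining right vertices ($0$).\qed
\end{proof}

\begin{lemma}\label{l:lowkij}
Let $r=g=i\ge2$. Let $\mathcal I$ consist of the tuples $(c^1,\dots,c^i)$ whose
sum is zero in the first $i-1$ coordinates, and let $\chi$ give the last
coordinate of the sum. Then $|\mathcal I|=t^{i^2-i+1}$ and $G$ is $K_{i,i}$-free.
\end{lemma}
\begin{proof}
The vectors $c^1,\dots,c^{i-1}$ and the last coordinate of $c^i$ can be chosen
freely and determine the rest. This gives $|\mathcal I|$.

No right vertex is adjacent to $i$ hubs. So a copy of $K_{i,i}$ would contain two
left vertices, not both hubs, with $i$ common neighbors. By Claim~\ref{c:pairs}
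they would be two fillers or two data vertices. Distinct fillers can share only a
guard and an anchor. If $i=2$ they cannot share both, since these two vertices
determine $\lambda,\ell,c_1,c_2$. A data vertex $w(I,\ell)$ has $i+1$ neighbors,
and any $i$ of them determine it. This is clear for its $i$ points. Its anchor
determines $\ell$ and the sum $c^1+\dots+c^i$, so the anchor and $i-1$ of the
points determine the last point.\qed
\end{proof}

\begin{lemma}\label{l:lowj}
Let $g\ge r=i\ge2$ and $t=2$. Let $\mathcal I=(\mathbb Z_2^g)^i$, let $\chi$ be
constant, and put $j=2^{g+2}$. Then $|\mathcal I|=(j/4)^i$ and $G$ is
$K_{i,j}$-free.
\end{lemma}
\begin{proof}
Hubs, fillers and data vertices have degree less than $j$. With
Claim~\ref{c:pairs}, this shows that no two left vertices have $j$ common
neighbors. Now take $i$ right vertices. If a data vertex is adjacent to all of
them, then they fix $\ell$ and at least $i-1$ of the vectors $c^\lambda$. So
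their common neighbors include at most $2^g$ data vertices. They also include at
most $2^g$ fillers, at most $g$ hubs and, by Claim~\ref{c:pairs}, at most one
other vertex. The total is less than $j$.\qed
\end{proof}

\begin{theorem}\label{t:lower}
Let $\eps>0$. Unless $\collapse$, \DS{} has no compression to
\begin{enumerate}
\item[(a)] $O(k^{i^2-i+1-\eps})$ bits on $K_{i,j}$-free graphs, for any fixed
$j\ge i\ge2$;
\item[(b)] $O(k^{d^2-1-\eps})$ bits on $d$-degenerate graphs, for any fixed
$d\ge3$;
\item[(c)] $O(k^{2-\eps})$ bits on $2$-degenerate graphs;
\item[(d)] $j^{i-\eps}k^{O(1)}$ bits on $K_{i,j}$-free graphs, where $i\ge2$ is
fixed and $j\ge i$ is part of the input.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume $\eps<1$. For (a) let $e=i^2-i+1$, and for (b) let $e=d^2-1$. Given
$T$ instances, take the least $t\ge2$ with $t^e\ge T$, and repeat instances until
there are $t^e$ of them. Build $(G,k)$ with the parameters of
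Lemma~\ref{l:lowkij} or Lemma~\ref{l:lowdeg}, respectively. By~\eqref{eq:k},
$k=O(T^{1/e}n^4)$. The compression would produce $O(T^{1-\eps/e}n^{4e})$ bits,
and Lemma~\ref{l:or} and Fact~\ref{f:or} apply.

For (d) use Lemma~\ref{l:lowj} in the same way, with the least $g\ge i$ such that
$2^{gi}\ge T$. Then $j=O(T^{1/i})$ and $k=O(n^4\log(2T))$, so the compression
would produce $T^{1-\eps/(2i)}n^{O(1)}$ bits.

Part (c) is a standard consequence of~\cite{DvM}, where the same bound is proved
for \textsc{Vertex Cover}. Given a graph, subdivide every edge, and add a vertex
adjacent to all original vertices and to a new leaf. The result is
$2$-degenerate, and it has a dominating set of size at most $k+1$ exactly when
the given graph has a vertex cover of size at most $k$.\qed
\end{proof}

An instance of size $s$ can be written with $O(s\log s)$ bits. So the exponents
in Theorems~\ref{t:kij}, \ref{t:deg} and~\ref{t:two} are optimal unless
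$\collapse$.

\section{Kernels with Fewer Vertices for $K_{i,j}$-free Graphs}\label{sec:vertices}

Fix $j\ge i\ge2$ and let $e=i^2-i+1$. A kernel needs about $k^e$ edges, but a
$K_{i,j}$-free graph can have far more edges than vertices. We first see how much
room this leaves.

\begin{corollary}\label{c:vertices}
Let $\eps>0$. Unless $\collapse$, \DS{} on $K_{i,j}$-free graphs has
\begin{enumerate}
\item[(a)] no kernel with $O(k^{ei/(2i-1)-\eps})$ vertices;
\item[(b)] no kernel with $O(k^{e-\eps})$ vertices and $k'=O(k)$, if $i\ge3$.
\end{enumerate}
\end{corollary}
\begin{proof}
A $K_{i,j}$-free graph on $\nu$ vertices has $O(\nu^{2-1/i})$ edges~\cite{KST}.
So (a) follows from Theorem~\ref{t:lower}(a).

For (b), apply Rules~\ref{r:core} and~\ref{r:rep} to the output $(G',k')$ of such
a kernel, which has $\nu=O(k^{e-\eps})$ vertices. For a yes-instance,
\eqref{eq:count} gives $\sum_{y\in L}\deg_B(y)^{i-1}=O(k^e)$. By H\"older's
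inequality,
\[
\sum_{y\in L}\deg_B(y)=O\bigl(\nu^{\frac{i-2}{i-1}}k^{\frac e{i-1}}\bigr)
=O\bigl(k^{e-\eps\frac{i-2}{i-1}}\bigr).
\]
The other vertices and edges of $H$ number $O(\nu+k^{i+1})$, and $i+1<e$. So for
some $\eps'>0$ the graph $H$ has size $O(k^{e-\eps'})$, or else we can answer NO.
Again Theorem~\ref{t:lower}(a) applies.\qed
\end{proof}

To match (a), we store the kernel of Section~\ref{sec:kij} in the edges of a
dense $K_{i,j}$-free graph. We then attach a small formula that reads only the
part needed to verify one solution. Fix an integer $a$ with $2\le a\le i$ and
$(a-1)!<j$.

\subsection{Storing the instance in the edges}

\begin{fact}[\cite{ARS}; see also \cite{BMRS}, Section 1.2]\label{f:norm}
Let $q$ be a prime. Let $F$ be the bipartite graph whose sides are two copies of
$\mathbb F_{q^{a-1}}\times\mathbb F_q^*$, in which $(A,\alpha)$ and
$(A',\alpha')$ are adjacent when the norm of $A+A'$ over $\mathbb F_q$ equals
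$\alpha\alpha'$. Each side has $\nu=q^{a-1}(q-1)$ vertices, all of degree
$\Delta=q^{a-1}-1$. Any $a$ vertices have at most $(a-1)!$ common neighbors, and
any two have at most $\Delta/(q-1)$.
\end{fact}

Let $\gamma$ be a sufficiently large constant, depending on $i$ and $j$. We use
$F$ for the least odd prime $q\ge\gamma k^{e/(2a-1)}$, so that
$\nu=O(k^{ea/(2a-1)})$. Since $e\ge2i-1\ge2a-1$ and
$a/(2a-1)\ge i/(2i-1)$, we have
\begin{equation}\label{eq:q}
q\ge\gamma k,\qquad q^a\ge\gamma k^i,\qquad q^{2a-1}\ge\gamma k^e .
\end{equation}

Run the algorithm of Section~\ref{sec:kij}, and suppose that it outputs $H$.
Number the vertices of $H$ so that $B=\{1,\dots,|B|\}$. Form a table of all
\emph{records} $(y,z)$ with $y\in V(H)$ and $z\in N_H[y]\cap B$, sorted by $y$.
It has $O(k^e)$ records, while $\nu\Delta/2\ge q^{2a-1}/8$. By~\eqref{eq:q} we
can therefore pad it with blank records and cut it into $\nu$ \emph{pages} of
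$\Delta/2$ consecutive records each.

\begin{numclaim}\label{c:pages}
If $S\subseteq V(H)$ and $|S|\le k$, then the records $(y,z)$ with $y\in S$ lie
on at most $(q-1)/2$ pages.
\end{numclaim}
\begin{proof}
For $z\in B$ let $d_z=|N_H(z)\cap S|$. As $H$ is $K_{i,j}$-free,
$\sum_z\binom{d_z}{i}\le(j-1)k^i$. Also $d_z\le i-1+\binom{d_z}{i}$. So there are
at most $k+(i-1)b+(j-1)k^i=O(k^i)$ such records. They form at most $k$ intervals
of the table, and hence meet $2k+O(k^i/\Delta)$ pages at most. By~\eqref{eq:q}
this is $O(q/\gamma)$, with a constant that does not depend on $\gamma$.\qed
\end{proof}

We encode each page by a Reed--Solomon code. Let $\pi$ be the least prime greater
than both $\nu$ and $|V(H)|^2$. Write the record $(y,z)$ as the element
$(y-1)|V(H)|+z$ of $\mathbb F_\pi$, and a blank record as $0$. A page $x$ is then
the list of coefficients of a polynomial $f_x$ over $\mathbb F_\pi$ of degree
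less than $\Delta/2$. Identify the pages with one side of $F$. Call the vertices
on the other side \emph{ports}, and identify them with
$1,\dots,\nu\in\mathbb F_\pi$. Elements of $\mathbb F_\pi$ are written with
$\rho=\lceil\log_2\pi\rceil$ bits.

For each $s\in[\rho]$ and $\beta\in\{0,1\}$, introduce a Boolean variable
$P_{x,s,\beta}$ for every page $x$ and a variable $Q_{v,s,\beta}$ for every port
$v$. For all $v,s,\beta$ form the \emph{storage clause}
\[
\bar Q_{v,s,\beta}\ \vee\ \bigvee\bigl\{P_{x,s,\beta}:\ xv\in E(F)
\text{ and bit $s$ of $f_x(v)$ is }\beta\bigr\}.
\]

\subsection{Reading the instance back}

Consider the following nondeterministic \emph{verifier}. Its input consists of
values for the $4\rho\nu$ variables above, the numbers $k,|B|,|V(H)|,q,\pi$, and
an irreducible polynomial defining $\mathbb F_{q^{a-1}}$. It is not given the
table.
\begin{enumerate}
\item Check that there is a set $\mathcal P$ of at most $(q-1)/2$ pages such
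that, for all $s$ and $\beta$, the variable $P_{x,s,\beta}$ is true exactly when
$x\in\mathcal P$.
\item List the neighbors in $F$ of the pages in $\mathcal P$. Call a port
\emph{private to $x$} if $x$ is its only neighbor in $\mathcal P$. By
Fact~\ref{f:norm}, each $x\in\mathcal P$ has at least
$\Delta-|\mathcal P|\Delta/(q-1)\ge\Delta/2$ private ports.
\item For each private port $v$ and each $s$, check that exactly one of
$Q_{v,s,0}$ and $Q_{v,s,1}$ is true. This spells out a $\rho$-bit value at $v$,
which we read modulo $\pi$. For each $x\in\mathcal P$, interpolate a polynomial
of degree less than $\Delta/2$ through the values at $\Delta/2$ of its private
ports. Decode the coefficients as records, and reject if one is invalid.
\item Guess a set $S$ of at most $k$ vertices. Accept if for every $z\in B$ some
record $(y,z)$ with $y\in S$ has been decoded.
\end{enumerate}

\begin{lemma}\label{l:read}
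$(G,k)$ is a yes-instance if and only if some assignment satisfies all storage
clauses and is accepted by the verifier.
\end{lemma}
\begin{proof}
Take such an assignment, and let $v$ be private to $x$. If $Q_{v,s,\beta}$ is
true, then its storage clause forces bit $s$ of $f_x(v)$ to be $\beta$. So the
value read at $v$ is $f_x(v)$, and interpolation recovers $f_x$. All decoded
records thus belong to the table, and $S$ dominates $B$ in $H$. By
Lemma~\ref{l:equiv}, $(G,k)$ is a yes-instance.

Conversely, let $S$ dominate $B$ in $H$, with $|S|\le k$. Let $\mathcal P$ be the
set of pages from Claim~\ref{c:pages}, and set the variables $P_{x,s,\beta}$
accordingly. Make $Q_{v,s,\beta}$ true exactly when $v$ is private to some
$x\in\mathcal P$ and bit $s$ of $f_x(v)$ is $\beta$. The storage clauses hold,
and the verifier accepts on guessing $S$.\qed
\end{proof}

The verifier handles $O(q\Delta)=O(\nu)$ edges of $F$, each computed with
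$\tilde O(1)$ operations. It also handles $O(\nu)$ records, and $|B|=O(\nu)$
by~\eqref{eq:q}. Each interpolation takes $\tilde O(\Delta)$
time~\cite[Chapter~10]{vzGG}, and the remaining checks are done by sorting. So
the verifier runs in $\tilde O(\nu)$ time on a random-access machine. We now use
the quasilinear form of the Cook--Levin theorem.

\begin{fact}[\cite{GS,PF,Cook}]\label{f:cook}
Fix a nondeterministic random-access machine that runs in time $n\log^{O(1)}n$ on
inputs of $n$ bits. In time polynomial in $n$ one can construct a CNF formula of
length $n\log^{O(1)}n$, with one variable for each input bit and further
auxiliary variables, such that an input is accepted exactly when it extends to a
satisfying assignment.
\end{fact}

Apply this to the verifier, and fix the input bits that describe the numbers and
the field by unit clauses. In the resulting formula, replace each occurrence of a
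literal $\ell$ by a new variable $o$, and add the clause $\bar o\vee\ell$. This
does not change which inputs extend to satisfying assignments. Finally add the
storage clauses, and call the result $\Psi$. It has $\tilde O(\nu)$ variables and
clauses, and by Lemma~\ref{l:read} it is satisfiable exactly when $(G,k)$ is a
yes-instance. No clause of $\Psi$ contains complementary literals. Two clauses
share at most one literal unless both are storage clauses.

Build a graph $G'$ from $\Psi$ in the usual way. For each variable take a
triangle formed by its two literals and a guard. For each clause take a vertex
adjacent to its literals. Let $k'$ be the number of variables. A dominating set
of size at most $k'$ consists of one vertex from each triangle. So $(G',k')$ is a
yes-instance exactly when $\Psi$ is satisfiable.

\begin{numclaim}
$G'$ is $K_{a,j}$-free, and hence $K_{i,j}$-free.
\end{numclaim}
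\begin{proof}
The guard is the only common neighbor of two complementary literals, and no two
clauses are adjacent. So no $4$-cycle uses an edge of a triangle. Every $4$-cycle
thus consists of two clauses and two literals that they share. These must be
storage clauses and literals of the form $P_{x,s,\beta}$. Every edge of $K_{a,j}$
lies on a $4$-cycle, so a copy of $K_{a,j}$ would use only edges between storage
clauses and such literals. These edges form vertex-disjoint copies of subgraphs
of $F$, one for each pair $(s,\beta)$. As $j>(a-1)!$, Fact~\ref{f:norm} shows
that they contain no $K_{a,j}$.\qed
\end{proof}

The whole construction takes polynomial time, and $G'$ has $\tilde O(\nu)$
vertices. Together with Corollary~\ref{c:vertices}(a), this proves the following.

\begin{theorem}\label{t:vertices}
Fix $j\ge i\ge a\ge2$ with $j>(a-1)!$. Then \DS{} on $K_{i,j}$-free graphs has a
kernel with $\tilde O(k^{a(i^2-i+1)/(2a-1)})$ vertices. If $j>(i-1)!$, one can
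take $a=i$, and the resulting exponent is optimal unless $\collapse$.
\end{theorem}

For example, we get $\tilde O(k^2)$ vertices for $i=2$ and $\tilde O(k^{21/5})$
for $i=3$, where~\cite{PRS12} gives $O(k^4)$ and $O(k^9)$. The largest admissible
$a$ tends to infinity with $i$, uniformly in $j\ge i$. So for all $j\ge i$ the
exponents in Theorem~\ref{t:vertices} and Corollary~\ref{c:vertices}(a) are both
$(\frac12+o(1))i^2$.

\section{Conclusions and Future Work}\label{sec:concl}

Assuming $\mathrm{coNP}\not\subseteq\mathrm{NP/poly}$, the optimal exponent of
$k$ in the kernel size of \DS{} is $i^2-i+1$ on $K_{i,j}$-free graphs with
$j\ge i\ge2$. It is $d^2-1$ on $d$-degenerate graphs with $d\ge3$, and $2$ on
$2$-degenerate graphs.

Two questions about the number of vertices are left. The first is the exact
exponent for $4\le i\le j\le(i-1)!$. This is tied to the Zarankiewicz problem. If
$K_{i,j}$-free graphs on $\nu$ vertices had only $O(\nu^\zeta)$ edges for some
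$\zeta<2-1/i$, then the proof of Corollary~\ref{c:vertices}(a) would give the
larger lower bound $(i^2-i+1)/\zeta$. The second question is whether
$K_{2,j}$-free graphs admit a kernel with $O(k^{3-\eps})$ vertices and $k'=O(k)$.
It would also be of interest to find the exact exponents for \textsc{Independent
Dominating Set}, the other problem treated in~\cite{PRS09}.

\end{document}
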